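\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\title{On the density of sets with small doubling in progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
A problem of Green leads to the question whether a set of integers with doubling $K$ has density of order $2^d/K$ in a large progression of some dimension $d$. We show that this fails by a power of $K$, even if $2$ is replaced by any base $b>1$. We also prove that density of order $\exp(d^\gamma)/K$ can always be found, for every $\gamma<1/4$. The last result needs only a positive proportion of the sums, and under this weaker hypothesis it is false for $\gamma>2/3$.
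}

\section{Introduction}

A {\it progression} of dimension $d\ge1$ is a set of integers of the form
\begin{equation}\label{def:P}
 P=\{v_0+l_1v_1+\dots+l_dv_d ~:~ 0\le l_i<N_i\}\,.
\end{equation}
It is {\it proper} if $|P|=N_1\cdots N_d$. For a finite set $A\subset\Z$ we write
\[
 \dens(A,P):=\frac{|A\cap P|}{|P|}\,.
\]
Suppose that $|A-A|\le K|A|$. By the Freiman--Bilu theorem \cite{Bilu}, \cite{GT}, $A$ has density $\gg_K1$ in a large progression of dimension $O(\log K)$. The method of Sanders \cite{Sanders} gives density $\gg1/K$ in dimension $\log^{O(1)}K$. Neither conclusion recovers the hypothesis. Green \cite[Problem 30]{Green} (see also \cite{ICM} and \cite[Question 1.1]{JM}) asked for a structured subset of $A$ which has doubling at most $K+\eps$ for an evident reason.

If $P$ is proper and $A'=A\cap P$, then
\[
 |A'-A'|\le 2^d|P|=\frac{2^d}{\dens(A,P)}\,|A'|\,.
\]
So the natural candidate is a progression $P$ with $|P|\gg_K|A|$ and
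\begin{equation}\label{f:question}
 \dens(A,P)\ge(1-o(1))\,\frac{2^d}{K}\,.
\end{equation}
For small $K$, results of this kind are due to Eberhard, Green and Manners \cite[Theorem 6.4]{EGM} and to Jing and Mudgal \cite[Theorem 1.2]{JM}.

\begin{theorem}
Let $A\subset\Z$ be finite and let $\eps>0$. If $|A-A|\le(4-\eps)|A|$, then $\dens(A,P)\ge1/2+\Omega(\eps)$ for a one--dimensional progression $P$ with $|P|\gg_\eps|A|$. If $|A-A|\le(4+\delta)|A|$, where $\delta>0$ is small in terms of $\eps$, then $\dens(A,P)\ge2^d/4-\eps$ for a proper progression $P$ of dimension $d\le2$ with $|P|\gg_\delta|A|$.
\end{theorem}

Jing and Mudgal single out the optimal density as the main issue in Green's problem. They remark that the case of general $K$ does not seem to follow even from the polynomial Freiman--Ruzsa conjecture.

Here we study how much density each dimension must contribute when $K$ is arbitrary. Already the order of magnitude in \eqref{f:question} is wrong: the correct factor in front of $1/K$ grows faster than any power of $d$, but slower than any exponential (see Theorems \ref{t:main}, \ref{t:constr} below).

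\begin{theorem}\label{t:intr}
Let $0<\gamma<1/4$, and let $A\subset\Z$ be a finite nonempty set with $|A+A|\le K|A|$ or $|A-A|\le K|A|$. Then there is a proper progression $P$ of some dimension $d$ such that $|P|\gg_{K,\gamma}|A|$ and
\begin{equation}\label{f:intr_lower}
 \dens(A,P)\gg_\gamma\frac{\exp(d^\gamma)}{K}\,.
\end{equation}
In the opposite direction, for every $b>1$ there are $\omega>0$ and arbitrarily large numbers $K$ with the following property. For any $c>0$ there is a set $A\subset\Z$ such that $|A\pm A|\le K|A|$ and
\begin{equation}\label{f:intr_upper}
 \dens(A,P)\le\frac{b^d}{K^{1+\omega}}
\end{equation}
for all $d$ and all progressions $P$ of dimension $d$ with $|P|\ge c|A|$.
\end{theorem}

We prove \eqref{f:intr_lower} assuming only that a positive proportion of the sums lie in a set of size $K|A|$. In this setting the stretched exponential is the true shape of the answer, since the estimate is false for $\gamma>2/3$ (Theorem \ref{t:stat}). We do not find the critical exponent. For the full sumset our results leave the factor between $\exp(d^{1/4-o(1)})$ and $\exp(d/\log^{1-o(1)}d)$. Green's problem is informal, and we say nothing about structures other than a single progression.

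To obtain \eqref{f:intr_lower} we repeatedly average $A$ over progressions. Either the density in the current progression is already sufficient, or the averaged function is so flat that the next progression can be taken of much smaller dimension. Averaging spoils the doubling condition, and we restore it by cutting a weighted graph of sums into parts without sparse cuts. This device is due to Elekes and Ruzsa \cite{ER}. Our Lemma \ref{l:partition} is a weighted version of their argument, and it follows Shkredov \cite[Sections 3, 5]{Sh} in combining a minimising partition with a growth process. The averaging step uses the sampling method of Croot and Sisask \cite{CS} together with Chang's lemma \cite{Chang}, in the manner of \cite{Sanders}, \cite{SS}. We have not tried to bring in the recent refinements \cite{Fei}, \cite{HKL} of that method.

\section{Definitions}

Let $\T=\R/\Z$, let $\|\theta\|$ be the distance from $\theta$ to the nearest integer, and let $e(\theta)=e^{2\pi i\theta}$. For a finitely supported function $f$ on $\Z$ we put $\widehat f(\theta)=\sum_xf(x)e(\theta x)$. The norms $\|f\|_p$ refer to the counting measure. For a finite set $T$ let $\mu_T=1_T/|T|$.

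We denote by $\mu$ the Haar probability measure on $\T^m$, and by $\mu_H$ that of a closed subgroup $H$. The number $\codim H=m-\dim H$ is the rank of the annihilator $H^\perp\subseteq\Z^m$. Logarithms are natural and $[N]=\{1,\dots,N\}$. The constants in $\ll$, $\gg$, $O(\cdot)$ are absolute unless a subscript is shown.

A {\it convex progression} of dimension $r$ is a set $\phi(\Gamma\cap\mathcal B)$, where $\Gamma\subset\R^r$ is a lattice, $\mathcal B$ is a symmetric convex body and $\phi:\Gamma\to\Z$ is a homomorphism. We use three known facts.

\begin{itemize}
\item[(A)] A convex progression of dimension $r$ contains a progression $Q$ of dimension at most $r$ and is covered by $\exp(O(r^2\log2r))$ translates of $Q$. This is a consequence of the discrete John theorem \cite[Lemma 3.36]{TV}.
\item[(B)] A progression $Q$ of dimension $r$ contains a proper progression of dimension at most $r$ and of size $\gg_r|Q|$, see \cite[Theorem 3.38]{TV}.
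\item[(C)] If $Z\subset\Z$ and $|Z+Z|\le e^\ell|Z|$, $\ell\ge1$, then $Z$ is covered by $\exp(O(\ell^{5/4}))$ translates of a convex progression of dimension $O(\ell^{5/4})$ and of size at most $\exp(O(\ell^{5/4}))|Z|$. This is a case of Raghavan's theorem \cite{Rag}.
\end{itemize}
By (A) and (C), for such a set $Z$ there is a progression $Q$ of dimension $O(\ell^{5/4})$ with
\begin{equation}\label{f:Freiman}
 |Z\cap Q|\ge e^{-O(\ell^3)}\max\{|Z|,|Q|\}\,.
\end{equation}

Finally, let $P$ be as in \eqref{def:P}, proper or not. If $v_i\ne0$, then $P$ is a disjoint union of maximal arithmetic progressions with difference $v_i$, each of length at least $N_i$. Summing over each of them, we get
\begin{equation}\label{f:decay}
 |\widehat{\mu_P}(\theta)|\cdot N_i\|\theta v_i\|\le\frac12\,,\qquad i\in[d],\quad\theta\in\T\,.
\end{equation}
For $v_i=0$ this is trivial.

\section{The proof of the main result}

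Throughout this section we fix $a\in(0,1/4]$, $\eta\in(0,1]$, an integer $n\ge4/\eta$ and a finite nonempty set $S\subset\Z$. For finitely supported $f,g:\Z\to[0,1]$ put
\[
 \cN(f,g)=\sum_{x+y\in S}f(x)g(y),\quad W(f,g)=\|f\|_1+\|g\|_1,\quad M(f,g)=\max\{\|f\|_\infty,\|g\|_\infty\}\,.
\]
We call $(f,g)$ a {\it $(\lambda,L)$--pair} if $\lambda\ge\eta n/4$ and
\begin{equation}\label{def:pair}
 0<W(f,g)\le2n,\qquad\cN(f,g)\ge\lambda W(f,g),\qquad M(f,g)|S|\le e^L\lambda\,.
\end{equation}
We always assume that $L\ge L_*$, where $L_*$ is sufficiently large in terms of $a$ and $\eta$. We write $\eps=L^{-a}$, so that $\eps\le\eta/4$.

The first lemma finds a support with small doubling at almost no cost in $\lambda$.

\begin{lemma}\label{l:partition}
Let $(f,g)$ be a $(\lambda,L)$--pair. There are restrictions $f',g'$ of $f,g$ to subsets of $\Z$ such that
\begin{equation}\label{f:part1}
 \cN(f',g')\ge(1-\eps)\lambda W(f',g')>0
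\end{equation}
and the set $Z=\supp f'$ satisfies $|Z-Z|\le\exp(O(L\eps^{-4}))|S|$.
\end{lemma}
\begin{proof}
Consider the bipartite graph on disjoint copies of $\supp f$ and $\supp g$ in which $x\sim y$ when $x+y\in S$. Give the vertices the weights $w=f$ and $w=g$, respectively. For disjoint sets of vertices $X,Y$ let $w(X,Y)$ be the sum of $w(u)w(v)$ over adjacent $u\in X$, $v\in Y$. Put $\alpha=\eps^2$ and take a partition $\{V_i\}$ of the vertices which minimises
\[
 \sum_{i<j}\big(w(V_i,V_j)-\alpha\,w(V_i)w(V_j)\big)\,.
\]
The partition with one part gives zero. Hence the edges between different parts have total weight at most $\alpha W(f,g)^2/2\le\eps^2nW(f,g)\le\eps\lambda W(f,g)$. It follows that the restrictions $f',g'$ to some part $U$ satisfy \eqref{f:part1}. Since splitting $U$ cannot decrease our sum, we have
\begin{equation}\label{f:cut}
 w(X,Y)\ge\alpha\,w(X)w(Y)\qquad\mbox{whenever }U=X\sqcup Y\,.
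\end{equation}

Write $W=w(U)$, and let $N(v)$ be the neighbourhood of $v$ in $U$. As $\cN(f',g')\le W^2/4$, we get $W\ge2\lambda\ge2$. Applying \eqref{f:cut} with $X=\{v\}$, we find that $w(N(v))\ge\alpha W/2$ for all $v\in U$.

Fix $x_0\in Z$ and define
\[
 X_0=N(x_0),\qquad X_{j+1}=X_j\cup\{v\in U~:~w(N(v)\cap X_j)\ge\alpha^2W/4\}\,.
\]
Let $Y_j=U\setminus X_j$. Since $\alpha^2W/4\le\alpha w(X_j)/2$, inequality \eqref{f:cut} gives
\[
 \alpha\,w(X_j)w(Y_j)\le w(X_j)\,w(X_{j+1}\setminus X_j)+\frac\alpha2\,w(X_j)w(Y_j)\,.
\]
Thus each step adds weight at least $\alpha^2W/8$ as long as $w(Y_j)>\alpha W/4$. Once $w(Y_j)\le\alpha W/4$, the bound on $w(N(v))$ forces $X_{j+1}=U$. Therefore $X_t=U$ for $t=\lfloor8/\alpha^2\rfloor+1=O(\eps^{-4})$.

By \eqref{def:pair}, a vertex of $X_{j+1}\setminus X_j$ has at least $\alpha^2W/(4M(f,g))\ge e^{-2L}|S|$ neighbours in $X_j$. Let $p_i(v)$ be the number of walks of length $i$ in $U$ from $v$ to $x_0$, and put
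\[
 q_j(v)=\sum_{i=1}^{j+1}\frac{p_i(v)}{|S|^{i-1}}\,.
\]
We have $q_0\ge1$ on $X_0$, $q_{j+1}\ge q_j$, and $q_{j+1}(v)\ge|S|^{-1}\sum_{u\in N(v)}q_j(u)$. By induction, $q_t\ge e^{-2Lt}$ on $U$.

A walk from $x\in Z$ to $x_0$ has even length $i$. It is determined by the sums $s_1,\dots,s_i\in S$ along its edges, and $x-x_0=s_1-s_2+\dots-s_i$. Let $r_i(z)$ be the number of tuples in $S^i$ with alternating sum $z$. As $x_0\in Z$ was arbitrary, we have shown that
\[
 \sum_{i=1}^{t+1}\frac{r_i(z)}{|S|^{i-1}}\ge e^{-2Lt}\qquad\mbox{for all }z\in Z-Z\,.
\]
Summation over $z$ yields $|Z-Z|\le(t+1)e^{2Lt}|S|$.
\end{proof}

Next we need Chang's lemma relative to a progression; compare with the version for Bohr sets in \cite{Sanders}.

\begin{lemma}\label{l:Chang}
Let $Q$ be a progression of dimension at most $r$, let $\tau,\nu\in(0,1)$, and let $T\subseteq Q$, $|T|\ge\tau|Q|$. Put $\Omega=\{\theta\in\T:|\widehat{\mu_T}(\theta)|\ge1/2\}$. There is a proper progression $P$ of dimension at most $r+16\log(2/\tau)$ such that $|P|\gg_{r,\tau,\nu}|Q|$ and $\|\theta u\|\le\nu$ for all $u\in P$, $\theta\in\Omega$.
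\end{lemma}
\begin{proof}
We may assume that $Q$ has the form \eqref{def:P} with $d=r$. Put $s_0=\lfloor16\log(2/\tau)\rfloor$, $R=2^{s_0+1}$ and
\[
 \mathfrak M=\{\theta~:~\|\theta v_i\|\le R/N_i\mbox{ for all }i\in[r]\}\,.
\]
Call a set $\{\theta_1,\dots,\theta_s\}\subseteq\Omega$ {\it independent} if no nontrivial combination of its elements with coefficients $0,\pm1$ lies in $\mathfrak M$.

Take such a set with $s\le s_0+1$. Choose phases $\varphi_j$ so that each function $c_j(x)=\cos2\pi(\theta_jx+\varphi_j)$ has mean at least $1/2$ on $T$, and let $\Pi=\prod_j(1+c_j/4)$. Expanding the product and using \eqref{f:decay}, we get $\E_Q\Pi\le1+(5/4)^s/(2R)\le2$. Also $\log(1+y)\ge y-y^2$ for $|y|\le1/4$, so Jensen's inequality gives
\[
 s/16\le\E_T\log\Pi\le\log\E_T\Pi\le\log(2/\tau)\,.
\]
Hence $s\le s_0$. Thus there is a maximal independent set $\{\theta_1,\dots,\theta_s\}$ with $s\le s_0$. Every $\theta\in\Omega$ is a combination of the $\theta_j$ with coefficients $0,\pm1$ plus an element of $\mathfrak M$.

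Put $\kappa=\nu/(s_0+rR)$ and
\[
 \mathcal P=\Big\{u=\sum_{i=1}^rl_iv_i~:~|l_i|\le\kappa N_i\mbox{ for }i\in[r],\quad\|\theta_ju\|\le\kappa\mbox{ for }j\in[s]\Big\}\,.
\]
Then $\|\theta u\|\le\nu$ for $u\in\mathcal P$, $\theta\in\Omega$. The set $\mathcal P$ is a convex progression of dimension $r+s$: take the lattice of all vectors $(l_1,\dots,l_r,y_1,\dots,y_s)$ with $l_i\in\Z$ and $y_j\equiv\theta_j\sum_il_iv_i\pmod1$, and intersect it with a box.

Fix a representation \eqref{def:P} for each $x\in Q$. Divide the range of each $l_i$, and of each $\theta_jx$, into $\lceil1/\kappa\rceil$ equal intervals. Two elements of $Q$ in the same cell differ by an element of $\mathcal P$. Therefore $|\mathcal P|\ge\lceil1/\kappa\rceil^{-r-s}|Q|$, and it remains to apply (A) and (B) to $\mathcal P$.
\end{proof}

For a progression $P$ write $f_P(x)=\E_{u\in P}f(x+u)$. The following proposition is one step of our iteration. The point is that the dimension is controlled by $L$ alone.

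\begin{proposition}\label{p:step}
Let $(f,g)$ be a $(\lambda,L)$--pair. There are restrictions $f',g'$ of $f,g$ and a proper progression $P$ of dimension $O(L^{4+8a})$ such that $|P|\gg_{L,a}|S|$ and
\[
 \cN(f'_P,g'_P)\ge(1-2\eps)\lambda W(f'_P,g'_P)>0\,.
\]
\end{proposition}
\begin{proof}
Take $f',g',Z$ from Lemma \ref{l:partition} and put $\ell=L\eps^{-4}$. Since $\cN(f',g')\le\|f'\|_1\|g'\|_1$, both norms are at least $\lambda/2$ by \eqref{f:part1}. So the probability distributions $\bar f=f'/\|f'\|_1$ and $\bar g=g'/\|g'\|_1$ satisfy
\begin{equation}\label{f:flat}
 \|\bar f\|_\infty,\ \|\bar g\|_\infty\le2e^L/|S|\,.
\end{equation}
In particular, $|Z|\ge e^{-L}|S|/2$. Pl\"unnecke's inequality $|Z+Z|\le|Z-Z|^2/|Z|$ now shows that
\begin{equation}\label{f:ZZ}
 |Z+Z|\le e^{O(\ell)}\min\{|Z|,|S|\}\,.
\end{equation}
Let $Q$ be the progression given by \eqref{f:Freiman}. Then $|Q|\gg_{L,a}|S|$. Define
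\[
 h(y)=\sum_x\bar f(x)1_S(x+y),\qquad\Phi(z)=\sum_y\bar g(y)h(y+z)\,.
\]
By \eqref{f:part1},
\begin{equation}\label{f:Phi0}
 \Phi(0)=\frac{\cN(f',g')}{\|f'\|_1\|g'\|_1}\ge\frac{4\cN(f',g')}{W(f',g')^2}\ge\frac\lambda n\ge\eps\,.
\end{equation}

We first find almost periods of $\Phi$. Put $p=L$, $k=\lceil L\rceil$ and $\zeta=\eps^2/(4k)$. Sample $\mathbf x=(x_1,\dots,x_m)$ from $\bar f$ independently, and let $h_{\mathbf x}(y)=m^{-1}\sum_i1_S(x_i+y)$. The Marcinkiewicz--Zygmund inequality, summed over $y$, gives
\[
 \E\|h_{\mathbf x}-h\|_p^p\le(Cp/m)^{p/2}|S|
\]
with an absolute constant $C$. So for a suitable $m=O(p\zeta^{-2})=O(L^3\eps^{-4})$, the set $\mathcal G$ of all $\mathbf x\in Z^m$ with $\|h_{\mathbf x}-h\|_p\le\zeta|S|^{1/p}/8$ has probability at least $1/2$. Hence $|\mathcal G|\ge\|\bar f\|_\infty^{-m}/2$.

All the vectors $\mathbf x+(t,\dots,t)$ with $\mathbf x\in\mathcal G$, $t\in Z\cap Q$ lie in $(Z+Z)^m$. Thus for some vector $\mathbf b$ the set $T=\{t\in Z\cap Q:\mathbf b-(t,\dots,t)\in\mathcal G\}$ satisfies
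\begin{equation}\label{f:T}
 |T|\ge\frac{|Z\cap Q|}{2(\|\bar f\|_\infty|Z+Z|)^m}\ge e^{-O(\ell m+\ell^3)}|Q|\ge\exp(-O(L^{4+8a}))|Q|\,.
\end{equation}
Here we used \eqref{f:Freiman}, \eqref{f:flat}, \eqref{f:ZZ} and $a\le1/4$. For $t\in T$ we have $\|h_{\mathbf b}-h(\cdot+t)\|_p\le\zeta|S|^{1/p}/8$. By H\"older's inequality and \eqref{f:flat}, for all $t,t'\in T$ and $z\in\Z$,
\[
 |\Phi(z+t)-\Phi(z+t')|\le\|\bar g\|_\infty^{1/p}\cdot\zeta|S|^{1/p}/4\le\zeta\,.
\]
Let $\Psi(z)$ be the average of $\Phi(z+t_1-t'_1+\dots+t_k-t'_k)$ over all $t_i,t'_i\in T$. Then
\[
 \|\Psi-\Phi\|_\infty\le k\zeta=\eps^2/4,\qquad\widehat\Psi=\widehat\Phi\,|\widehat{\mu_T}|^{2k}\,.
\]
Moreover, Parseval's identity gives $\int_\T|\widehat\Phi|\le\|\bar f\|_2|S|^{1/2}\le e^L$.

Apply Lemma \ref{l:Chang} to $T\subseteq Q$ with $\nu=e^{-2L}$. By \eqref{f:T}, the resulting progression $P$ has the required dimension and size. Let $u\in-P-P$. Splitting the Fourier integral into the parts over $\Omega$ and $\T\setminus\Omega$, we obtain
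\[
 |\Psi(u)-\Psi(0)|\le e^L(4\pi\nu+2\cdot4^{-k})\le\eps^2/2\,.
\]
Hence $\Phi(u)\ge\Phi(0)-\eps^2\ge(1-\eps)\Phi(0)$ by \eqref{f:Phi0}. Finally,
\[
 \cN(f'_P,g'_P)=\|f'\|_1\|g'\|_1\,\E_{u,u'\in P}\Phi(-u-u')\ge(1-\eps)\cN(f',g')\,.
\]
Averaging preserves $W$, so the assertion follows from \eqref{f:part1}.
\end{proof}

We can now iterate. The first half of Theorem \ref{t:intr} is the case $\eta=1$, $S=A\pm A$ of the next result.

\begin{theorem}\label{t:main}
Let $0<\gamma<1/4$, $\eta\in(0,1]$ and $K\ge1$. Let $A,S\subset\Z$ be finite nonempty sets with $|S|\le K|A|$, and let $B=A$ or $B=-A$. Suppose that $x+y\in S$ for at least $\eta|A|^2$ pairs $(x,y)\in A\times B$. Then there is a proper progression $P$ of some dimension $d$ such that
\[
 |P|\gg_{K,\gamma,\eta}|A|\qquad\mbox{and}\qquad\dens(A,P)\gg_{\gamma,\eta}\frac{\exp(d^\gamma)}K\,.
\]
\end{theorem}
\begin{proof}
Let $n=|A|$, and note that $|S|\ge\eta n$. If $n<4/\eta$, then a single point of $A$ will do. Otherwise choose $a\in(0,1/4]$ with $\gamma(4+8a)<1$. Take $L_*=L_*(\gamma,\eta)$ so large that $2\sum_{i\ge0}(2^iL_*)^{-a}\le1/2$ and that, for $L\ge L_*$, the dimension $d$ in Proposition \ref{p:step} satisfies $d^\gamma\le L/2$. Let $J\ge0$ be the least integer with $\exp(2^JL_*)\ge2K/\eta$. For $0\le j\le J$ put
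\[
 L_j=2^{J-j}L_*,\qquad\lambda_0=\eta n/2,\qquad\lambda_{j+1}=(1-2L_j^{-a})\lambda_j\,.
\]
All the numbers $\lambda_j$ are at least $\eta n/4$.

We start with the $(\lambda_0,L_0)$--pair $(f_0,g_0)=(1_A,1_B)$. Given a $(\lambda_j,L_j)$--pair $(f_j,g_j)$, apply Proposition \ref{p:step}. It produces a progression $P_j$ of dimension $d_j$ and averaged functions, which we denote by $f_{j+1},g_{j+1}$. We have $d_j^\gamma\le L_j/2$ and $|P_j|\gg_{K,\gamma,\eta}n$.

By induction, $f_j$ is bounded above by a convex combination of translates of $1_A$, and $g_j$ by a convex combination of translates of $1_B$. Therefore some translate $P$ of $P_j$ or of $-P_j$ satisfies
\[
 \dens(A,P)\ge M_{j+1}:=M(f_{j+1},g_{j+1})\,.
\]
If $j<J$ and $M_{j+1}|S|\le e^{L_{j+1}}\lambda_{j+1}$, then $(f_{j+1},g_{j+1})$ is a $(\lambda_{j+1},L_{j+1})$--pair and we go on. If $j<J$ and this inequality fails, then
\[
 \dens(A,P)\ge\frac{e^{L_j/2}\lambda_{j+1}}{|S|}\ge\frac\eta4\cdot\frac{\exp(d_j^\gamma)}K\,,
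\]
as required. If we reach $j=J$, then the trivial bound $\cN\le|S|MW$ gives $M_{J+1}\ge\lambda_{J+1}/|S|\ge\eta/(4K)$. In this case $\exp(d_J^\gamma)\le e^{L_*/2}\ll_{\gamma,\eta}1$, and the theorem follows again.
\end{proof}

\section{Counterexamples}

Our examples come from subsets of tori. Let $D\subseteq\T^m$ be a closed set of positive measure whose boundary has measure zero. Fix $\theta\in\T^m$ such that $1,\theta_1,\dots,\theta_m$ are linearly independent over $\mathbb Q$, and put
\begin{equation}\label{def:AN}
 A_N=\{x\in[N]~:~x\theta\in D\},\qquad\Delta(d)=\sup_{y\in\T^m,\ \codim H\le d}\mu_H(D-y)\,,
\end{equation}
where $H$ runs over closed subgroups. By Weyl's theorem, $|A_N|=(\mu(D)+o(1))N$. The next lemma says that a progression of dimension $d$ can control only $d$ independent characters of the torus.

\begin{lemma}\label{l:transfer}
Let $c>0$ and let $N$ be sufficiently large in terms of $c,D,\theta$. Then $\dens(A_N,P)\le2\Delta(d)$ for all $d$ and all progressions $P$ of dimension $d$ with $|P|\ge c|A_N|$.
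\end{lemma}
\begin{proof}
For $d\ge m$ we have $\Delta(d)=1$, so we may fix $d<m$. Suppose that the bound fails for progressions $P_N$ along a sequence $N\to\infty$. Then $|P_N\cap[N]|\ge c'N$ for a constant $c'>0$. Let $\nu_N$ be the image of $\mu_{P_N}$ under $x\mapsto x\theta$. Passing to a subsequence, assume that $\nu_N\to\nu$ weakly, and let $\Lambda=\{k\in\Z^m:\widehat\nu(k)\ne0\}$.

We claim that $\Lambda$ does not contain $d+1$ linearly independent vectors $k_1,\dots,k_{d+1}$. If it does, put $\xi=(k_1\cdot\theta,\dots,k_{d+1}\cdot\theta)\in\T^{d+1}$. The multiples of $\xi$ are equidistributed. Write $P_N$ as in \eqref{def:P}. By \eqref{f:decay}, each point $v_i\xi$, $i\in[d]$, has a lift $w_i\in\R^{d+1}$ with $\|N_iw_i\|_\infty\le C$, where $C$ does not depend on $N$.

So all the points $x\xi$, $x\in P_N$, lie in the projection to $\T^{d+1}$ of a parallelepiped with $d$ edges of bounded length. Divide $\T^{d+1}$ into $q^{d+1}$ equal cubes. The projection meets $O_{C,d}(q^d)$ of them. For fixed $q$ each cube contains $(q^{-d-1}+o(1))N$ of the points $x\xi$, $x\in[N]$. Hence $c'\le O_{C,d}(1/q)$, which is false for large $q$. The claim is proved.

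Thus $H=\{y\in\T^m:k\cdot y=0\mbox{ for all }k\in\Lambda\}$ has codimension at most $d$. Comparing Fourier coefficients, we see that $\nu=\nu*\mu_H$, and so $\nu(D)\le\Delta(d)$. As $D$ is closed,
\[
 \limsup\dens(A_N,P_N)\le\limsup\nu_N(D)\le\nu(D)\le\Delta(d)\,.
\]
This is a contradiction, because $\Delta(d)\ge\mu(D)>0$.
\end{proof}

We now want a set which is very evenly distributed on cosets, although its sumset is not the whole torus. Ruzsa's niveau sets \cite{Ruzsa} are the classical sets of this kind. We use a parity condition instead, and then amplify the small defect of the sumset by taking a Cartesian power.

\begin{lemma}\label{l:parity}
Let $m$ be a sufficiently large odd number, $u=m^{-2m}$ and $\delta=20m^{-1}\log m$. There is a finite union of closed boxes $B\subset\T^m$ of measure $\beta\in[1/3,1/2]$ such that $\mu(B\pm B)\le1-u$ and
\begin{equation}\label{f:spread}
 \mu_H(B^t-y)\le\beta^te^{\delta\codim H}
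\end{equation}
for all $t\ge1$, all $y\in\T^{mt}$ and all closed subgroups $H$ of $\T^{mt}$.
\end{lemma}
\begin{proof}
Put $\tau=m^{-2}$ and $I=[\tau,1/2-\tau]\subset\T$. Let $B$ consist of all $x\in(I\cup-I)^m$ with an even number of coordinates in $-I$. Then $\beta=(1-4\tau)^m/2\ge(1-4/m)/2$.

Suppose that $x,y\in B$ and $x+y\in(-2\tau,2\tau)^m$. Then for each $i$ exactly one of $x_i,y_i$ lies in $-I$, which is impossible for odd $m$. Hence $\mu(B+B)\le1-(4\tau)^m\le1-u$. Since $-I=I+1/2$, the set $-B$ is a translate of $B$, and so $\mu(B-B)=\mu(B+B)$.

We first prove \eqref{f:spread} for $t=1$. Let $j=\codim H$. If $j=0$, then $H=\T^m$ and there is equality. If $j>m/(10\log m)$, then the right--hand side exceeds $1$. It remains to consider $1\le j\le m/(10\log m)$.

Let $s$ be the continuous odd function on $\T$ which equals $1$ on $I$ and is linear on $[0,\tau]$ and on $[1/2-\tau,1/2]$. Then
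\[
 1_B(x)\le\frac12\Big(1+\prod_{i=1}^ms(x_i)\Big)\,.
\]
As $s$ is odd and $|s|\le1$, Parseval's identity gives $|\widehat s(k)|\le2^{-1/2}$ for all $k$. Further, $\widehat s(0)=0$ and $\int_\T|s'|^2=4m^2$, so $\sum_k|\widehat s(k)|\le m$ by the Cauchy--Schwarz inequality. The lattice $H^\perp$ has rank $j$, and hence its elements are determined by a suitable set of $j$ coordinates. Therefore
\[
 \Big|\int\prod_{i=1}^ms(y_i+z_i)\,d\mu_H(z)\Big|\le\sum_{k\in H^\perp}\prod_{i=1}^m|\widehat s(k_i)|\le m^j2^{-(m-j)/2}\le\frac1m\,.
\]
It follows that $\mu_H(B-y)\le(1+1/m)/2\le\beta e^{6/m}\le\beta e^{\delta j}$.

For $t>1$ write $\T^{mt}=\T^{m(t-1)}\times\T^m$. Let $H_1$ be the projection of $H$ to the first factor, and let $H_2=\{z:(0,z)\in H\}$. Then $\codim H=\codim H_1+\codim H_2$. Under $\mu_H$ the first component has distribution $\mu_{H_1}$, and given its value the second is uniform on a coset of $H_2$. So \eqref{f:spread} follows by induction on $t$.
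\end{proof}

Part (i) of the following theorem is the second half of Theorem \ref{t:intr}.

\begin{theorem}\label{t:constr}
Each of the two bounds below holds in the following sense: for every $c>0$ there is a set $A\subset\Z$ with $|A\pm A|\le K|A|$ which obeys the bound for all $d$ and all progressions $P$ of dimension $d$ with $|P|\ge c|A|$.

$(i)$ For every $b>1$ there is $\omega>0$ such that, for some arbitrarily large $K$,
\[
 \dens(A,P)\le b^dK^{-1-\omega}\,.
\]

$(ii)$ For all $\sigma,\kappa\in(0,1)$ there is $K\ge1$ such that
\[
 \dens(A,P)\le\frac\kappa K\exp\Big(\frac d{\log^\sigma(d+2)}\Big)\,.
\]
\end{theorem}
\begin{proof}
Take $D=B^t\subset\T^{mt}$, where $B$ is given by Lemma \ref{l:parity}, and let $A=A_N$ be as in \eqref{def:AN} with $N$ large. If $x\in A\pm A$, then $x\theta\in D\pm D$, and $x$ lies in an interval of length $2N$. The sets $D\pm D$ are finite unions of boxes, so Weyl's theorem gives
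\[
 |A\pm A|\le\big(2(1-u)^t+o(1)\big)N\le K|A|,\qquad\mbox{where }K=3(1-u)^t\beta^{-t}\,.
\]
Note that $3(3/2)^t\le K\le3^{t+1}$. Lemma \ref{l:transfer}, estimate \eqref{f:spread} and the trivial bound $\dens(A,P)\le1$ show that
\begin{equation}\label{f:both}
 K\dens(A,P)\le6e^{-ut}\min\{e^{\delta d},3^t\}\,.
\end{equation}

To get (i), fix $m$ with $e^\delta\le b$ and put $\omega=u/2$. Since $\log3<2$, we have $6e^{-ut}\le K^{-\omega}$ for all large $t$.

To get (ii), put $t=m/u=m^{2m+1}$ and $d_1=2t/\delta$. If $m$ is large, then $6e^{-ut}=6e^{-m}\le\kappa$ and
\[
 \log^\sigma(d_1+2)\le(3m\log m)^\sigma\le1/\delta\,.
\]
For $d\le d_1$ this gives $\delta d\le d/\log^\sigma(d+2)$. The function $d/\log^\sigma(d+2)$ increases, so for $d\ge d_1$ it is at least $\delta d_1=2t>t\log3$. In both cases (ii) follows from \eqref{f:both}.
\end{proof}

Our last example, a variant of the niveau sets, shows that Theorem \ref{t:main} is false for $\gamma>2/3$, even when $\eta$ is close to $1$.

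\begin{theorem}\label{t:stat}
Let $\gamma\in(2/3,1)$ and $\kappa\in(0,1/2)$. There is $K\ge1$ such that for every $c>0$ one can find $A,S\subset\Z$ with the following properties. One has $|S|\le K|A|$, at least $(1-\kappa)|A|^2$ pairs from $A\times A$ have their sum in $S$, and
\[
 \dens(A,P)\le\kappa\,\frac{\exp(d^\gamma)}K
\]
for all $d$ and all progressions $P$ of dimension $d$ with $|P|\ge c|A|$.
\end{theorem}
\begin{proof}
Let $m$ be large and put $\rho=m^{-1/4}\log^{1/2}m$. Consider the probability density
\[
 F(x)=\prod_{i=1}^m(1+2\rho\cos2\pi x_i)
\]
on $\T^m$. We have $\log F\ge-m$ and $\int F^2\,d\mu\le e^{2\rho^2m}$. By Markov's inequality, the event $\log F\le2\rho^2m+1$ has probability at least $1/2$ with respect to $F\,d\mu$. So for some $\ell\le2\rho^2m+1$ the set $D=\{e^{\ell-1}\le F\le e^\ell\}$ satisfies $\int_DF\,d\mu\ge1/(4m)$. Consequently,
\begin{equation}\label{f:slab}
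 \mu(D)\ge\frac{e^{-\ell}}{4m},\qquad\frac{1_D}{\mu(D)}\le4em\,F\,.
\end{equation}
A closed subgroup of codimension $j$ projects onto a coordinate torus of dimension $m-j$. Hence the mean of $F$ on any of its cosets is at most $(1+2\rho)^j$, and
\begin{equation}\label{f:Delta}
 \Delta(d)\le e^{1-\ell+2\rho d}\,.
\end{equation}

Put
\[
 \Sigma=\Big\{z\in\T^m~:~\sum_{i=1}^m\cos2\pi z_i\ge\rho^2m/2\Big\},\qquad\xi=\exp(-\rho^4m/8)=\exp(-\tfrac18\log^2m)\,.
\]
If $X,Y$ are independent with density $F$, then the variables $\cos2\pi(X_i+Y_i)$ are independent with mean $\rho^2$. Hoeffding's inequality shows that $\mu(\Sigma)\le\xi$ and that $X+Y\notin\Sigma$ with probability at most $\xi$. By \eqref{f:slab}, the proportion of pairs in $D\times D$ with sum outside $\Sigma$ is at most $(4em)^2\xi<\kappa/2$. In particular $\mu(\Sigma)\ge\mu(D)/2$, and so $K:=3\xi/\mu(D)\ge1$.

Let $A=A_N$ and $S=\{z\in[2N]:z\theta\in\Sigma\}$ with $N$ large. All our subsets of tori are defined by nonconstant analytic functions, so their boundaries have measure zero. Weyl's theorem therefore gives the first two assertions. Further, $K\le12m\xi e^\ell$ by \eqref{f:slab}. Using Lemma \ref{l:transfer}, estimate \eqref{f:Delta} and the trivial bound, we obtain
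\[
 K\dens(A,P)\le24em\xi\,\exp\big(2\rho\min\{d,\rho m\}\big)\le24em\xi\,\exp\big(2\rho(\rho m)^{1-\gamma}d^\gamma\big)\,.
\]
As $m\to\infty$, we have $m\xi\to0$ and $\rho(\rho m)^{1-\gamma}=m^{(2-3\gamma)/4+o(1)}\to0$. This gives the last assertion.
\end{proof}

\end{document}
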